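# Loss of quantum information in the random-field XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that interactions erase a locally stored qubit in the random-field XXZ chain, without assuming $l$-bits or any property of the level statistics. In a finite chain with arbitrary disorder strength and nonzero interaction, discarding any $m$ spins lowers the time-averaged recovery fidelity to at most $(2+2^{-m/2})/3$. The proof shows that the energy levels obey no integer relations except those between traces of magnetization sectors. In the limit of strong disorder $h$ we find the exact decay law, uniformly in the system size. A region of $\ell$ sites holds the qubit for a time $h^{5\ell/3+O(\sqrt\ell)}$, and there is no lasting revival afterwards. For weak interaction $\alpha$, the lifetime in the semi-infinite chain is of order $1/|\alpha|$ at every disorder strength.

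## I. Introduction

An isolated system that thermalizes hides its initial state from local observers [1]. Disorder can obstruct this process for free particles [2], and it is expected to do so for interacting ones in the many-body localized (MBL) regime [3]. That regime is usually described by quasi-local conserved spins, or $l$-bits [4], whose mutual couplings cause slow dephasing [5].

Bañuls, Yao, Choi, Lukin and Cirac [6] asked what this means for a memory. They placed a qubit at the end of a random-field XXZ chain at infinite temperature and allowed a decoder to act on the first $\ell$ sites. They concluded that the interacting chain retains a classical bit but loses the qubit, whereas the free chain retains both. For the interacting chain, the evidence was numerics and a two-body $l$-bit model with postulated couplings. Local decoders have since been studied variationally [7].

Rigorous work has mostly bounded spreading from above. MBL follows from an assumption on level attraction [8,9], and it holds unconditionally in certain chains with very weak links [9]. Slow transport and slow spreading are also known unconditionally at strong disorder [10,11]. Such bounds cannot show that a qubit is ever lost. In the opposite direction, lower bounds on nested commutators exist for Ising chains, but they do not determine the real-time dynamics [12].

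The closest result is Huang's proof that nondegenerate energy gaps produce extensive entanglement at late times [13]. To verify the gap condition for an XXZ chain, he added random transverse fields and random Ising couplings. Lee, Pilatowsky-Cameo and Choi proved higher no-resonance conditions for generic local Hamiltonians [14]. The model of Ref. [6] has fixed couplings and conserved magnetization, so it is a null set in these ensembles. A gap condition also supplies no time scale.

Here we prove the loss of quantum information for the unmodified model, and we find its time scale at strong disorder and at weak interaction. Section II sets up the problem and gives a lemma that excludes revivals. Section III contains the three main results. Section IV treats the mutual information, and Section V states what remains open. The spectral and perturbative arguments are in the appendices.

## II. Model and setup

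The Hamiltonian is

$$
H=\sum_{j=0}^{N-2}\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\alpha S^z_jS^z_{j+1}\right)+\sum_{j=0}^{N-1}h_jS^z_j, \tag{1}
$$

where $S^\mu=\sigma^\mu/2$ and $h_j=hx_j$, with $x_j$ independent and uniform in $[-1,1]$. The case $N=\infty$ is the semi-infinite chain, where $[H,\cdot]$ denotes the generator of the infinite-volume dynamics. Spin $0$ carries the qubit, and all other spins start maximally mixed. Configurations are written as bit strings, with $s_j=1$ for spin up.

### A. Distinguishability and fidelity

Let $\tau$ be the normalized trace, $\|O\|_p=(\tau|O|^p)^{1/p}$, and $\|O\|$ the operator norm. Put $O(t)=e^{-iHt}Oe^{iHt}$. The normalized partial trace onto a region $A$ is $P_A$, and $P_\ell$ refers to the first $\ell$ sites. Since $P_\ell$ contracts these norms and maps onto $2^\ell\times2^\ell$ matrices,

$$
\|P_\ell O(t)\|_2\le\min\{\|O\|_2,\;2^{\ell/2}\|O\|_1\}\quad\text{for all }t. \tag{2}
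$$

Opposite initial polarizations along $\mu$ give reduced states at trace distance $d_\mu(t)=\|P_\ell\sigma^\mu_0(t)\|_1$. This is the distinguishability of Ref. [6]. We also use the remaining coherence

$$
q(t)=\|P_\ell\sigma_0^x(t)\|_2^2=2\|P_\ell\sigma_0^+(t)\|_2^2,\qquad q\le d_x\le\sqrt q. \tag{3}
$$

The second equality, like $d_x=d_y$, follows from conservation of magnetization.

A decoder $\mathcal R$ on the first $\ell$ sites has average fidelity $\frac12+\frac16\sum_\mu\tau[\mathcal R^\dagger(\sigma^\mu)\sigma_0^\mu(t)]$. The optimal fidelity $F(t)$, over decoders that may depend on $t$ and on all fields, therefore obeys [6,15]

$$
F\le\frac12+\frac{2d_x+d_z}{6}\le\frac{2+\sqrt q}{3}. \tag{4}
$$

A perfect classical memory attains $2/3$.

We write $\langle\cdot\rangle_{t_0,T}$ for the time average over $[t_0,t_0+T]$, and $\langle\cdot\rangle_T$ when $t_0=0$.

### B. Excluding revivals

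Perturbation theory follows the evolution only for a limited time. The next lemma converts it into a bound at arbitrarily late times, in the spirit of Wiener-type estimates [16].

**Lemma 1.** Suppose finitely many operators $Y_a$ and real numbers $\omega_a$ satisfy, for all $t$,

$$
\|P_\ell Y_a(t)\|_2\le w_a,\qquad \big\|P_\ell\big([H,Y_a]-\omega_aY_a\big)(t)\big\|_2\le\eta\,w_a .
$$

Then, for every $t_0$,

$$
\Big\langle\big\|P_\ell\textstyle\sum_aY_a(t)\big\|_2^2\Big\rangle_{t_0,T}\le\displaystyle\sum_{a,b}w_aw_b\min\Big\{1,\frac{2(\eta+1/T)}{|\omega_a-\omega_b|}\Big\}. \tag{5}
$$

*Proof.* Let $\Gamma_{ab}(t)=\tau[(P_\ell Y_a(t))^\dagger P_\ell Y_b(t)]$. The hypotheses give $|\Gamma_{ab}|\le w_aw_b$ and $|\dot\Gamma_{ab}-i(\omega_a-\omega_b)\Gamma_{ab}|\le2\eta w_aw_b$. Averaging over the interval yields $|\omega_a-\omega_b|\,|\langle\Gamma_{ab}\rangle_{t_0,T}|\le2(\eta+1/T)w_aw_b$. Now sum over $a,b$. ∎

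## III. Information loss and its time scale

***Arbitrary disorder.***— We begin with finite chains, where no small parameter is needed.

**Theorem 1.** Let $3\le N<\infty$, $\alpha\ne0$ and $h>0$. The following hold almost surely.

(a) If the energy levels satisfy $\sum_ac_aE_a=0$ with integers $c_a$, then $c_a$ is constant on each magnetization sector. Moreover, the gaps $E_a-E_b$ with $a\ne b$ are nonzero and distinct.

(b) Let $A$ be the complement of any $m$ spins, and let $\bar O$ be the part of an operator $O$ that is diagonal in the energy basis. Then

$$
\big\langle\|P_A(O(t)-\bar O)\|_2^2\big\rangle_\infty\le2^{-m}\|O\|_2^2 . \tag{6}
$$

In particular, for a decoder acting on $A$,

$$
\langle q\rangle_\infty\le2^{-m},\qquad\langle F\rangle_\infty\le\frac{2+2^{-m/2}}{3}. \tag{7}
$$

*Proof.* Part (a) is proved in Appendix A. For (b), we argue as in equilibration theory [17]. Distinct gaps remove all cross terms from the time average, which leaves

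$$
2^{-N-m}\sum_{a\ne b}|O_{ab}|^2\,\big\|\mathrm{tr}_{A^c}|a\rangle\langle b|\big\|_{\rm HS}^2 .
$$

Each unnormalized Hilbert–Schmidt norm is bounded by the corresponding trace norm, which is at most one. This proves (6). Every eigenstate has definite magnetization, so $\overline{\sigma_0^x}=0$. Equation (7) then follows from (4) and concavity. ∎

Thus discarding only the farthest spin already forces $\langle F\rangle_\infty<0.91$. For $\alpha=0$, the same operation has an effect exponentially small in $N$ [6]. The constant $2^{-m}$ is optimal: if $0\in A$ and $h\to\infty$, the eigenstates tend to spin configurations and the sum above tends to $2^{-m}$.

The theorem also covers $k$ stored qubits. Their entanglement fidelity is $F_e=4^{-k}\sum_O\tau[\mathcal R^\dagger(O)O(t)]$, summed over Pauli strings on the input. Replacing $O(t)$ by $\bar O$ gives a measure-and-prepare channel, for which $F_e\le2^{-k}$ [18]. Since $\|\mathcal R^\dagger(O)\|\le1$, Eq. (6) gives $\langle F_e\rangle_\infty\le2^{-k}+2^{-m/2}$.

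***Strong disorder.***— The time at which spin $r$ dephases the qubit depends on the spins between them. Let $\nu(s_1,\dots,s_{r-1})$ be the largest number of disjoint antiparallel nearest-neighbor pairs in that string, and define

$$
\kappa_r(s)=2(r-1)-\nu(s_1,\dots,s_{r-1}). \tag{8}
$$

Then $\kappa_1=0$ and $\kappa_{r+1}-\kappa_r\in\{1,2\}$. For noninteger $\theta>0$, put

$$
m_\ell(s)=\#\{r\ge\ell:\kappa_r(s)<\theta\},\qquad Q_\ell(\theta)=\mathbb E\,2^{-m_\ell(s)}, \tag{9}
$$

where $\mathbb E$ averages over independent fair bits. Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** Fix $\alpha\neq0$, $\ell\ge1$ and a noninteger $\theta>0$. There is an $N_0(\ell,\theta)$ such that, for almost every $x$, the following hold as $h\to\infty$, uniformly in $N_0\le N\le\infty$.

(a) $\langle q\rangle_{h^\theta}\to Q_\ell(\theta)$.

(b) Uniformly for $0\le t\le h^\theta$, we have $d_z\to1$ and $F-(2+d_x)/3\to0$.

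(c) Uniformly in $t_0$ and in $T\ge h^\theta$, we have $\langle q\rangle_{t_0,T}\le Q_\ell(\theta)+o(1)$.

(d) If subsequently $\ell\to\infty$ with $(\theta-5\ell/3)/\sqrt{2\ell/27}\to y$, then the upper and lower limits of $\langle F\rangle_{h^\theta}$ both converge to

$$
1-\tfrac13\Phi(y). \tag{10}
$$

The fidelity thus falls from $1$ to $2/3$ around $t=h^{5\ell/3}$, with a Gaussian profile in $\log t$. An estimate from the tails of single-particle orbitals would give the much longer time $h^{2\ell}$. By (b), the first bound in (4) is asymptotically attained.

The proof rests on the following lemma, established in Appendix B. Here $\Pi_s$ projects sites $1,\dots,R$ onto the configuration $s$.

**Lemma 2.** Fix $R\ge1$ and $\alpha\ne0$. For almost every $x$ and large $h$, there are a unitary $U=1+O(1/h)$ on sites $0,\dots,2R$ and real numbers $\omega(s)$, $s\in\{0,1\}^R$, with the following properties.

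(i) With $Y_s=U\sigma_0^+\Pi_sU^\dagger$, both $\|[H,Y_s]-\omega(s)Y_s\|$ and $\|[H,U\sigma_0^zU^\dagger]\|$ are $O(h^{-R})$, uniformly in $2R<N\le\infty$.

(ii) If $s$ and $s'$ first differ at site $r$, then $\omega(s)-\omega(s')=O(h^{-\kappa_r(s)})$. If $\kappa_r(s)<R$, the difference is of exactly this order.

*Proof of Theorem 2.* Take an integer $R\ge\max\{\ell,\theta+2\}$ and $N_0=2R+1$. Integrating (i) gives, in operator norm and uniformly for $t\le h^\theta$,

$$
\sigma_0^+(t)=\sigma_0^+\sum_se^{-i\omega(s)t}\Pi_s+o(1),\qquad\sigma_0^z(t)=\sigma_0^z+o(1). \tag{11}
$$

Let $f(s_1,\dots,s_{\ell-1};t)$ be the average of $e^{-i\omega(s)t}$ over $s_\ell,\dots,s_R$. Then $q=\mathbb E|f|^2+o(1)$, $d_x=\mathbb E|f|+o(1)$ and $d_z\to1$. Consider the decoder that measures $s_1,\dots,s_{\ell-1}$ and rotates spin $0$ to cancel the phase of $f$. Its fidelity is $(2+\mathbb E|f|)/3+o(1)$, which together with (4) proves (b).

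Write $s\sim s'$ if the two strings agree on their first $m_1(s)$ sites. Note that $m_1<R$, since $\kappa_r\ge r-1$. The condition $m_1=n$ reads $\kappa_n<\theta<\kappa_{n+1}$ and depends only on $s_1,\dots,s_n$. Hence $\sim$ is an equivalence relation, and the class of $s$ has probability $2^{-m_1(s)}$. By (ii), for some $c>0$,

$$
|\omega(s)-\omega(s')|\;\begin{cases}=O(h^{-\lceil\theta\rceil}),&s\sim s',\\ \ge c\,h^{-\lfloor\theta\rfloor},&s\not\sim s'.\end{cases} \tag{12}
$$

The average of $e^{i(\omega(s)-\omega(s'))t}$ over $[0,h^\theta]$ tends to one in the first case and to zero in the second. So $\langle q\rangle_{h^\theta}$ tends to the probability that $s\sim s'$, given that the strings share their first $\ell-1$ bits. Since $m_\ell=\max\{m_1-\ell+1,0\}$, this probability is $Q_\ell(\theta)$. This proves (a).

For (c), let $Y_a$ be the sum of $Y_s$ over a class $a$, and let $\omega_a$ be any frequency in that class. We have $\|Y_a\|_1=\|Y_a\|_2^2=2^{-m_1-1}$. By (2), (i) and (12), Lemma 1 applies with

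$$
w_a^2=2^{-m_1-1}\,2^{-m_\ell},\qquad\eta=O(h^{-\lceil\theta\rceil}).
$$

The off-diagonal terms in (5) are $O(h^{\lfloor\theta\rfloor-\theta})$, and the diagonal terms add up to $Q_\ell/2$. Since $\sum_aY_a=\sigma_0^+ +O(1/h)$, part (c) follows from (3).

For (d), let $p$ be the probability that $\kappa_\ell>\theta$. This event depends only on $s_1,\dots,s_{\ell-1}$, and on it $|f|\to1$ uniformly for $t\le h^\theta$. The Cauchy–Schwarz inequality on its complement gives

$$
p-o(1)\le\langle d_x\rangle_{h^\theta}\le p+\sqrt{Q_\ell-p}+o(1).
$$

Selecting antiparallel pairs greedily from the left attains $\nu$. The right ends of the selected pairs form a renewal process, whose step equals $n\ge2$ with probability $2^{1-n}$. The step has mean $3$ and variance $2$. By the renewal central limit theorem, $(\kappa_\ell-5\ell/3)/\sqrt{2\ell/27}$ is asymptotically standard normal, so $p\to1-\Phi(y)$. Finally, for every $n$,

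$$
Q_\ell-p\le2^{-n}+\Pr(\theta-2n<\kappa_\ell<\theta),
$$

so $Q_\ell-p\to0$. Together with (b), this proves (d). ∎

The smallest possible value of $\kappa_\ell$ is $\lfloor3\ell/2\rfloor-1$, which fixes the onset of the decay. For the cut $\ell=4$ studied in Ref. [6], coherence is first lost at $t\sim h^5$.

The tail is also explicit. Let $a_k=Q_1(k+\frac12)$, and let $a'_k$ be the same expectation when the greedy scan starts with one unpaired spin. Set both to one for $k<0$. Conditioning on the next spin gives $a_k=\frac12a'_{k-2}$ and $a'_k=\frac14(a_{k-1}+a'_{k-2})$ for $k\ge0$. Hence

$$
a_k=\tfrac14a_{k-2}+\tfrac18a_{k-3}\qquad(k\ge2). \tag{13}
$$

By induction, $a_k$ lies between two positive multiples of $\zeta^{-k}$, where $\zeta\approx1.51$ solves $\zeta^3+2\zeta^2=8$. Since $Q_1\le Q_\ell\le2^{\ell-1}Q_1$, the limiting decay follows $t^{-\ln\zeta/\ln h}$. This determines the exponent of a power law of the kind predicted from $l$-bits [5]. Letting $\theta\to\infty$ in (c), we also obtain, for $N=\infty$ and every $\ell$,

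$$
\lim_{h\to\infty}\limsup_{T\to\infty}\langle q\rangle_T=0. \tag{14}
$$

***Weak interaction.***— Now let $N=\infty$ and fix any $h>0$. At $\alpha=0$, the Jordan–Wigner transformation gives free fermions $c_j$ with $c_0^\dagger=\sigma_0^+$. The one-particle operator $M$ has hopping $\frac12$ and potential $h_j$. Almost surely it has an orthonormal basis of real, exponentially decaying eigenvectors $\varphi_k$ [19]. Each is determined by its eigenvalue $\lambda_k$ and by $\varphi_k(0)$, so the eigenvalues are simple and $\varphi_k(0)\ne0$.

Put $b_k=\sum_j\varphi_k(j)c_j$ and $N_k=b_k^\dagger b_k$, and define

$$
W_{kl}(j)=\varphi_k(j)\varphi_l(j+1)-\varphi_l(j)\varphi_k(j+1),
$$

$$
K_{kl}=\sum_jW_{kl}(j)^2,\qquad\Omega_k=\sum_{l\ne k}K_{kl}\left(N_l-\tfrac12\right). \tag{15}
$$

Completeness gives $\sum_lW_{kl}(j)^2=\varphi_k(j)^2+\varphi_k(j+1)^2$, so $\sum_lK_{kl}\le2$. The eigenvalue equation gives $W_{kl}(0)=2(\lambda_l-\lambda_k)\varphi_k(0)\varphi_l(0)$, so $K_{kl}>0$ for all $l\ne k$.

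**Theorem 3.** For every $h>0$, the following hold almost surely as $\alpha\to0$.

(a) Uniformly for bounded $|\alpha t|$,

$$
\Big\|\sigma_0^+(t)-\sum_k\varphi_k(0)\,b_k^\dagger\,e^{-i(\lambda_k+\alpha\Omega_k)t}\Big\|_2\to0. \tag{16}
$$

(b) If $|\alpha|T\to\infty$, then $\sup_{t_0}\langle q\rangle_{t_0,T}\to0$ for every $\ell$.

Part (a) justifies the first-order dephasing picture of Refs. [5,20] in infinite volume. For $|\alpha|t\ll1$, it shows that $q$ keeps its free value $\sum_{j<\ell}|\langle j|e^{-iMt}|0\rangle|^2$, which is uniformly close to one for large $\ell$. By (b), the coherence is gone for $|\alpha|t\gg1$. The late-time memory of the Anderson insulator is therefore discontinuous at $\alpha=0$.

We use the following lemma, proved in Appendix C. For a finite set $S$ of modes not containing $k$, let $\Pi_s$ now project onto their occupation pattern $s$. Put

$$
\omega_s=\lambda_k+\alpha\sum_{l\in S}K_{kl}\left(s_l-\tfrac12\right),\qquad\delta_S=\sum_{l\notin S}K_{kl}>0 .
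$$

**Lemma 3.** Almost surely, for each $k$ and $S$ and all sufficiently small $|\alpha|$, there are operators $Z_s$ with $\|Z_s-b_k^\dagger\Pi_s\|=O(\alpha)$ and

$$
\|[H,Z_s]-\omega_sZ_s\|_1\le2^{-|S|}|\alpha|\,\delta_S .
$$

*Proof of Theorem 3.* Integrating the lemma in time and summing over $s$ gives

$$
\big\|b_k^\dagger(t)-b_k^\dagger e^{-i(\lambda_k+\alpha\Omega_k)t}\big\|_1\le2|\alpha t|\,\delta_S+O(\alpha).
$$

Let $\alpha\to0$, and then enlarge $S$ so that $\delta_S\to0$. The difference has operator norm at most two, so it also vanishes in $\|\cdot\|_2$. Both $\sigma_0^+(t)=\sum_k\varphi_k(0)b_k^\dagger(t)$ and the series in (16) have orthogonal terms of norm $|\varphi_k(0)|/\sqrt2$. Their tails are therefore uniformly small, which proves (a).

For (b), it likewise suffices to treat one $b_k^\dagger$. For small $\alpha$ we have $\|Z_s\|_1\le2^{-|S|}$. Lemma 1 then applies with $w_s=2^{\ell/2-|S|}$ and $\eta=|\alpha|\delta_S$, and gives

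$$
\limsup_{\alpha\to0}\,\sup_{t_0}\big\langle\|P_\ell b_k^\dagger(t)\|_2^2\big\rangle_{t_0,T}\le2^\ell\,\mathbb E\min\Big\{1,\frac{2\delta_S}{|\xi_S|}\Big\}, \tag{17}
$$

where $\xi_S=\sum_{l\in S}K_{kl}(s_l-s_l')$ with independent fair bits.

As $S$ exhausts the other modes, $\xi_S$ converges to a variable $\xi$. Since the $K_{kl}$ are positive and tend to zero, we can choose $n$ of them, each less than a third of the previous one. Given all other differences $s_l-s_l'$, at most one choice of these $n$ differences makes $\xi=0$. So $\Pr(\xi=0)\le2^{-n}$ for every $n$. By dominated convergence, the right side of (17) tends to zero. ∎

## IV. Growth of mutual information

The lost coherence reappears as correlations. For finite $N$, the $x$-polarized initial states evolve to $2^{-N}(1\pm\sigma_0^x(t))$, which have $N-1$ bits of entropy. The mutual information $I(A:B)$ of any bipartition is thus at most one bit [6].

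***Arbitrary disorder.***— The second Rényi entropy of $A$ equals $|A|-\log_2(1+\|P_A\sigma_0^x(t)\|_2^2)$, and it bounds the von Neumann entropy from below. Under the hypotheses of Theorem 1, Eq. (6) and concavity give

$$
\langle I(A:B)\rangle_\infty\ge1-\log_2(1+2^{-|A|})-\log_2(1+2^{-|B|}). \tag{18}
$$

Every bulk cut therefore approaches the maximum, for all $h>0$ and $\alpha\neq0$. Theorem 1(a) also verifies the hypothesis of Huang's volume law for random product states (Theorem 1 of Ref. [13]), which now applies to the model (1).

***Strong disorder.***— Let $A$ be the first $\ell$ sites and $t\le h^\theta$. By (11), $\|P_B\sigma_0^x(t)\|\to0$, and

$$
I(A:B)=\mathbb E\,\mathrm H_b\!\left(\frac{1+|f|}{2}\right)+o(1),
$$

where $\mathrm H_b$ is the binary entropy. The entropy lies between $1-|f|^2$ and $1$, and it vanishes at $|f|=1$. Hence

$$
1-Q_\ell-o(1)\le\langle I\rangle_{h^\theta}\le1-p+o(1).
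$$

In the limit of Theorem 2(d), both bounds tend to $\Phi(y)$. The correlations thus form a front at $\ell=\frac35\log_ht$, with a width of order $\sqrt{\log_ht}$.

## V. Conclusion

We have derived the loss of quantum information described in Ref. [6] from the microscopic Hamiltonian. In a finite interacting chain, each discarded spin halves the bound on the late-time coherence, whatever the disorder strength. At strong disorder, a region of $\ell$ sites loses the qubit around $t=h^{5\ell/3}$, while the classical bit outlasts every power of $h$. At weak interaction, the loss occurs at $t\sim1/|\alpha|$.

The order of limits matters. Theorem 1 takes $T\to\infty$ at fixed $N$ and gives no rate. Theorems 2 and 3 include $N=\infty$ and arbitrarily late times, but they are asymptotic in $h$ or $\alpha$ at fixed $\ell$. We have not shown that the residual coherence is exactly zero in the infinite chain at fixed $h$ and $\alpha$. None of the results assumes or establishes an MBL phase.

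## Appendix A: Integer relations between energy levels

We prove Theorem 1(a). The reduction to a nonzero polynomial follows Ref. [13]. To show that the polynomial is nonzero, we use the classical fact that levels are exchanged around complex branch points [21].

*Labeling the levels.*— Let $H_1$ be the exchange part of (1). Let $\mathcal U\subset\mathbb C^N$ be the set of field vectors with $|\sum_jv_jh_j|>2\|H_1\|$ for all nonzero $v\in\{0,\pm1\}^N$.

This open set is connected. Indeed, any two of its points can be joined by a path avoiding the complex hyperplanes $\sum_jv_jh_j=0$. A large multiple of that path lies in $\mathcal U$, and $\mathcal U$ is stable under scaling by factors larger than one.

The field term is a normal matrix. On $\mathcal U$, the discs of radius $\|H_1\|$ around its eigenvalues $\sum_jh_j(s_j-\frac12)$ are disjoint. Each disc therefore contains exactly one eigenvalue $E_s$ of $H$, which is holomorphic and belongs to the sector of $s$. Define the linear space

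$$
\mathcal C=\Big\{c:\ \sum_sc_sE_s\equiv0\text{ on }\mathcal U\Big\}.
$$

We claim that every $c\in\mathcal C$ is constant on sectors.

*Conditional swaps.*— Fix a bond $(b,b+1)$. Choose real numbers $\beta_j$ that are generic subject to $\beta_b=\beta_{b+1}$. Set $h_j=\Lambda\beta_j$, and add $y/2$ to $h_b$ and $-y/2$ to $h_{b+1}$.

The eigenspaces of $\sum_j\beta_jS_j^z$ have dimension one or two. The two-dimensional ones are spanned by configurations that differ by exchanging antiparallel spins on this bond. Up to a multiple of the identity, $H$ compresses on such a space to

$$
\frac12\begin{pmatrix}y+\alpha\gamma&1\\1&-y-\alpha\gamma\end{pmatrix},\qquad\gamma=S^z_{b-1}-S^z_{b+2},
$$

where spins outside the chain count as zero. The eigenvalues $\pm\frac12\sqrt{(y+\alpha\gamma)^2+1}$ branch at $y=-\alpha\gamma\pm i$. Because $\alpha\ne0$, different values of $\gamma$ have different branch points.

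Starting from a real $y>2\|H_1\|$, take a loop that winds once around $-\alpha\gamma_0+i$ and around no other branch point. For large $\Lambda$, its base point lies in $\mathcal U$. Degenerate perturbation theory is uniform on the loop, so the exact eigenvalues stay simple and within $O(1/\Lambda)$ of the compressed ones. Continuation around the loop therefore exchanges precisely the pairs with $\gamma=\gamma_0$.

Identities between holomorphic functions survive continuation. Hence $\mathcal C$ is invariant under the permutation $T_{b,\gamma_0}$ that swaps $s_b$ and $s_{b+1}$ exactly when $\gamma=\gamma_0$.

*Isolating one pair.*— The product $\prod_\gamma T_{b,\gamma}$ is the unconditional swap, so $\mathcal C$ is invariant under all permutations of sites. At the boundary, $T_{0,\gamma}$ swaps spins $0$ and $1$ conditionally on the value of spin $2$ alone. Conjugating it by site permutations and subtracting the identity, we find that $\mathcal C$ is invariant under

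$$
\pi_k^{e}\,(X_{ij}-1)\qquad(i,j,k\text{ distinct},\ e\in\{0,1\}).
$$

Here $X_{ij}$ swaps two bits, and $\pi_k^e$ multiplies by the indicator of $s_k=e$.

Fix $s$ and let $s'=X_{ij}s\ne s$. Multiply these commuting operators over all $k\ne i,j$, with $e=s_k$. Since $(X_{ij}-1)^2=-2(X_{ij}-1)$, the product maps $c$ to

$$
(-2)^{N-3}(c_{s'}-c_s)(\delta_s-\delta_{s'}),
$$

where $\delta_s$ is the unit vector at $s$. But $E_s\ne E_{s'}$ on $\mathcal U$, so $\delta_s-\delta_{s'}\notin\mathcal C$. Therefore $c_s=c_{s'}$. Swaps connect all configurations of a sector, which proves the claim.

*Almost every field.*— Let $c$ be an integer vector that is not constant on sectors. Form the product of $\sum_sc_{\varrho(s)}E_s$ over all permutations $\varrho$ that preserve each sector. It is symmetric in the eigenvalues of each sector, so it is a polynomial in the fields. By the claim, no factor vanishes identically on the connected set $\mathcal U$. The polynomial is therefore nonzero, and its real zeros form a null set. A countable union over $c$ proves the first assertion.

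A repeated level or gap would give a nonzero $c$ with sum zero and at most two entries of each sign. All sectors except the two fully polarized ones have dimension at least three, so $c$ must vanish on them. The relation then reads $\sum_jh_j=0$, which has probability zero. ∎

## Appendix B: Dephasing frequencies at strong disorder

We prove Lemma 2. Put $\epsilon=1/h$, so that $H/h=H_x+\epsilon H_1$ with $H_x=\sum_jx_jS_j^z$. Let $H'$ be the restriction of $H/h$ to sites $0,\dots,2R$. Almost surely, all subset sums of $x_0,\dots,x_{2R}$ are distinct.

*Normal form.*— We use a finite-order Schrieffer–Wolff transformation, as in Ref. [11]. We construct an anti-Hermitian $G=\sum_{k=1}^R\epsilon^kG_k$ and a diagonal $D=\sum_{k=0}^R\epsilon^kD_k$ such that

$$
e^{-G}H'e^{G}=D+O(\epsilon^{R+1}).
$$

At order $k$, the equation is $D_k=[H_x,G_k]+\Xi_k$. Here $\Xi_1=H_1$, and the higher $\Xi_k$ consist of nested commutators of lower $G_j$ with $H_x$ or $H_1$, all restricted to the window. Take $D_k$ to be the diagonal part of $\Xi_k$, and solve for $G_k$ by dividing by energy differences of $H_x$. Neither step enlarges supports, because $H_x$ is a sum of single-site terms. By induction, $G_k$ and $D_k$ are sums of terms on at most $k+1$ consecutive sites.

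Let $U=e^G$. Conjugating the bond $(2R,2R+1)$ by $U$ produces, through order $\epsilon^R$, only terms on sites beyond $R$. The rest of the chain commutes with $U$. Thus

$$
U^\dagger HU=hD+H_{>R}+O(h^{-R}),
$$

where $H_{>R}$ acts only on sites beyond $R$, and the error bound is independent of $N$.

The terms of $D$ that involve site $0$ lie within $0,\dots,R$. Let $\Delta_j$ denote the difference between $s_j=1$ and $s_j=0$. Then (i) holds with $\omega(s)=h\,\Delta_0D$. Also, $D(s)$ is the order-$R$ Taylor polynomial of the eigenvalue $E_s(\epsilon)$ of $H'$. We will show that

$$
\Delta_0\Delta_rE_s=\epsilon^{\kappa_r(s)+1}\big(A_r+O(\epsilon)\big), \tag{B1}
$$

where $A_r$ depends on $s_1,\dots,s_{r-1}$ and is a nonzero rational function of $x$.

This implies (ii). Change $s$ into $s'$ one bit at a time. By (B1), the change at site $r$ contributes $O(h^{-\kappa_r})$, with leading term $\pm A_rh^{-\kappa_r}$ if $\kappa_r<R$. Changes at later sites are of higher order, since $\kappa_j$ increases strictly with $j$.

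*The lowest possible order.*— Give each bond its own couplings,

$$
u_b(\sigma_b^+\sigma_{b+1}^-+\text{h.c.})+g_bS_b^zS_{b+1}^z ,
$$

to be set to $u_b=\epsilon/2$ and $g_b=\alpha\epsilon$ at the end. The eigenvalue $E_s$ is analytic near zero coupling. It is even in each $u_b$, as conjugation by $\prod_{j\le b}\sigma_j^z$ shows.

Consider a monomial with nonzero coefficient in $\Delta_0\Delta_rE_s$. Let $C\subset\{0,\dots,r-1\}$ be the set of bonds between sites $0$ and $r$ whose $u_b$ does not occur in it. There are two constraints.

1. The monomial contains $g_b$ for every $b\in C$. Indeed, at $u_b=g_b=0$ the energy is a sum of a left and a right part, which $\Delta_0\Delta_r$ annihilates.

2. The block of sites between two consecutive bonds of $C$ is not fully polarized. Otherwise, with the hopping on those two bonds switched off, the block is frozen and acts on its neighbors as a static field. The energy is then again a sum of a left and a right part.

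Each of the $|C|-1$ interior blocks thus contains an antiparallel pair, so $|C|\le\nu+1$ with $\nu=\nu(s_1,\dots,s_{r-1})$. The degree of the monomial is at least

$$
2(r-|C|)+|C|\ge2r-\nu-1=\kappa_r+1 .
$$

Equality requires $|C|=\nu+1$, and the monomial must be exactly

$$
\prod_{b\in C}g_b\prod_{b<r,\;b\notin C}u_b^2 . \tag{B2}
$$

Call $C$ admissible if $|C|=\nu+1$ and no interior block is polarized. Admissible sets exist: take the bond immediately to the left of each of $\nu$ disjoint antiparallel pairs, together with bond $r-1$.

*The coefficient.*— To find the coefficient of (B2), set all couplings absent from it to zero. The sites $0,\dots,r$ split into free-fermion blocks $B_0,\dots,B_{\nu+1}$, joined only by the $g_b$ with $b\in C$. At $g_b=0$ the eigenvector factorizes across $b$, and the Hellmann–Feynman formula gives

$$
\frac{\partial E}{\partial g_b}=\frac{\partial E^{\rm left}}{\partial x_b}\,\frac{\partial E^{\rm right}}{\partial x_{b+1}} .
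$$

Apply this successively to all $b\in C$. With $\partial_-$ and $\partial_+$ denoting derivatives in the first and last field of a block, the coefficient of $\prod_{b\in C}g_b$ in $\Delta_0\Delta_rE_s$ is

$$
\big(\Delta_0\partial_+E^{B_0}\big)\prod_{i=1}^{\nu}\big(\partial_-\partial_+E^{B_i}\big)\,\big(\Delta_r\partial_-E^{B_{\nu+1}}\big).
$$

Let $\chi_B$ be the coefficient of $\prod u_b^2$, taken over the internal bonds of $B$, in the factor belonging to $B$. Each end factor is the weight, at the opposite end of the block, of the orbital that continues site $0$ or site $r$. Hence

$$
\chi_{B_0}=\prod_{j\in B_0\setminus\{0\}}(x_0-x_j)^{-2},\qquad\chi_{B_{\nu+1}}=\prod_{j\in B_{\nu+1}\setminus\{r\}}(x_r-x_j)^{-2}.
$$

For an interior block with one-particle matrix $M_B$, let $\mathcal G=(z-M_B)^{-1}$. The occupation of the last site is $\oint\mathcal G_{++}\,dz/2\pi i$, with the contour enclosing the occupied levels. Its derivative in the first field is $\oint\mathcal G_{+-}^2\,dz/2\pi i$. Since $\mathcal G_{+-}=\prod_bu_b/\det(z-M_B)$,

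$$
\chi_B=\sum_{k\in B:\,s_k=1}\ \operatorname*{Res}_{z=x_k}\ \prod_{j\in B}(z-x_j)^{-2}. \tag{B3}
$$

This proves the expansion (B1), with

$$
A_r=\alpha^{\nu+1}\,4^{-(r-\nu-1)}\sum_{C\text{ admissible}}\ \prod_B\chi_B . \tag{B4}
$$

*No cancellation.*— An interior block has $n\ge1$ occupied and $n'\ge1$ empty sites. Let their fields tend to $0$ and $1$, respectively. The contour integral (B3) tends to

$$
\operatorname*{Res}_{z=0}\,z^{-2n}(1-z)^{-2n'}=\binom{2n+2n'-2}{2n-1}\ne0 .
$$

So each term of (B4) is a nonzero rational function.

Fix an admissible $C_*$ and distinct fields at which its term is nonzero. Add $j\Lambda$ to all fields in its $j$th block, and let $\Lambda\to\infty$. The term of $C_*$ is unchanged, because each $\chi_B$ depends only on field differences within $B$.

Any other admissible $C$ has the same cardinality, so one of its blocks straddles a bond of $C_*$. The explicit formulas show that this block has $\chi_B=O(\Lambda^{-2})$, while the other factors stay bounded. The sum in (B4) therefore has a nonzero limit. Thus $A_r\not\equiv0$, and almost every $x$ avoids the zeros of all the $A_r$. ∎

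## Appendix C: Approximate eigenoperators at weak interaction

*Absence of two-particle resonances.*— We first show that, almost surely,

$$
\lambda_k+\lambda_l\ne\lambda_m+\lambda_n\quad\text{for all distinct }k,l,m,n. \tag{C1}
$$

As in decorrelation estimates [22], the idea is to compare derivatives of eigenvalues with respect to the fields.

Vary one field $y=h_j$. Then $M\otimes1+1\otimes M$ depends on $y$ through a term $yB$, where $B=|j\rangle\langle j|\otimes1+1\otimes|j\rangle\langle j|$. Call $y$ exceptional if some eigenvalue $e_y$ has unit eigenvectors $\psi_y,\psi_y'$ with different expectations of $B$.

Suppose uncountably many $y$ were exceptional. By separability, there would be exceptional values $y$ and $y_i\ne y$ with $\psi_{y_i}\to\psi_y$ and $\psi'_{y_i}\to\psi'_y$. The identity

$$
(e_{y_i}-e_y)\langle\psi_y,\psi_{y_i}\rangle=(y_i-y)\langle\psi_y,B\psi_{y_i}\rangle
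$$

and its analogue for $\psi'$ would give one difference quotient two different limits. So the exceptional values are countable.

The set of exceptional field sequences is the projection of a Borel set, hence measurable, and it is null by Fubini's theorem. Almost surely, therefore, a violation of (C1) implies

$$
\varphi_k(j)^2+\varphi_l(j)^2-\varphi_m(j)^2-\varphi_n(j)^2=0\quad\text{for all }j. \tag{C2}
$$

Almost surely, for every $a\in[-h,h]$, the fields also contain arbitrarily long stretches arbitrarily close to $a$. Choose $a$ so that the four numbers $(\lambda_i-a)^2$, $i\in\{k,l,m,n\}$, are distinct and differ from $0$ and $1$. Translate the four eigenvectors to the beginnings of such stretches. Rescale them by a common factor, so that their eight initial values form a unit vector.

A subsequence converges to four solutions for the constant potential $a$, not all zero, that still satisfy (C2). They have the form $A_iz_i^j+A_i'z_i^{-j}$, with $z_i+z_i^{-1}=2(\lambda_i-a)$. By the choice of $a$, the nine numbers $1,z_i^{\pm2}$ are distinct. Linear independence of exponentials in (C2) forces every $A_i$ and $A_i'$ to vanish. This contradiction proves (C1).

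*Proof of Lemma 3.*— We use first-order averaging, as in weak-coupling theory [23]. Write $H=H_0+\alpha V$, where $V=\sum_jV_j$ and $V_j=S^z_jS^z_{j+1}$. On the Hilbert space with norm $\|\cdot\|_2$, the generator $\mathcal L_0=[H_0,\cdot]$ is self-adjoint. Let $\mathcal A_\lambda$ be the projection onto its eigenspace with eigenvalue $\lambda$, which is the time average at that frequency.

The polynomials in finitely many $b_l,b_l^\dagger$ form a dense subspace $\mathcal P$, spanned by eigenvectors of $\mathcal L_0$. For $Y\in\mathcal P$, the series $[V,Y]=\sum_j[V_j,Y]$ converges absolutely in operator norm, because the $\varphi_l$ decay exponentially.

We have $c_{j+1}c_j=\sum_{l<m}W_{lm}(j)\,b_mb_l$. By (C1) and simplicity of the spectrum, only terms diagonal in the mode occupations survive the time average of $V_j$. The completeness relation stated after (15) then gives

$$
\mathcal A_0V_j=\sum_{l<m}W_{lm}(j)^2\left(N_l-\tfrac12\right)\left(N_m-\tfrac12\right).
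$$

The operator $Y_s=b_k^\dagger\Pi_s$ is a bounded eigenvector of $\mathcal L_0$ with eigenvalue $\lambda_k$. Therefore

$$
\mathcal A_{\lambda_k}[V,Y_s]=\sum_j[\mathcal A_0V_j,Y_s]=Y_s\Omega_k .
$$

So $[V,Y_s]-Y_s\Omega_k$ is orthogonal to that eigenspace. It can be approximated by finite sums of eigenvectors in $\mathcal P$ with other eigenvalues, and such sums lie in $(\mathcal L_0-\lambda_k)\mathcal P$. We can thus choose $G_s\in\mathcal P$, independent of $\alpha$, such that

$$
\Xi_s=[V,Y_s]-Y_s\Omega_k+(\mathcal L_0-\lambda_k)G_s
$$

satisfies $\|\Xi_s\|_2\le2^{-|S|-1}\delta_S$. For $Z_s=Y_s+\alpha G_s$, we find

$$
[H,Z_s]-\omega_sZ_s=\alpha\,\Xi_s+\alpha\,Y_s\sum_{l\notin S}K_{kl}\left(N_l-\tfrac12\right)+O(\alpha^2).
$$

Since $\|Y_s\|_1=2^{-|S|-1}$, the right side has $\|\cdot\|_1$ norm at most $\frac34\,2^{-|S|}|\alpha|\delta_S+O(\alpha^2)$. This gives the required bound for small $|\alpha|$. ∎
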